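\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Db}{D^b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
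\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cEnd}{\mathcal End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Extremal contractions beyond dimension four]
{Semiorthogonal decompositions from extremal contractions beyond dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08, 14E30; Secondary 14J40, 14J45}
\keywords{semiorthogonal decompositions, extremal contractions, conic bundles,
vanishing cycles}

\begin{document}

\begin{abstract}
A smooth projective variety whose canonical divisor is not nef is expected to
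have a nontrivial semiorthogonal decomposition. Wu and Zhang treated dimensions
three and four. We prove the statement for fivefolds having an extremal
contraction with mildly singular fibers. In every dimension, we prove it for
Mori fiber spaces whose fibers are curves or reduced surfaces, and for
contractions with one sufficiently large and mildly singular fiber. The target
may be singular and the fiber dimension may jump. The statement without
hypotheses on the fibers remains open.
\end{abstract}

\maketitle

\section{Introduction}

Bondal and Orlov proposed that each step of the minimal model program should
split off a piece of the derived category \cite{BO}. For the first step, this
asks for a semiorthogonal decomposition attached to an extremal contraction of a
smooth variety. The difficulty lies at points where the target is singular and
the fiber dimension jumps. Up to dimension four one can consult a classification
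of such fibers. In this paper we develop methods that replace the
classification by hypotheses on the singularities of the fibers.

\subsection{Background}

The following problem is recorded by Kawatani and Okawa
\cite[Conjecture~1.1]{KO}.

\begin{conjecture}\label{conj}
If the canonical divisor of a smooth projective variety $X$ is not nef, then
$\Db(X)$ has a nontrivial semiorthogonal decomposition.
\end{conjecture}

It was motivated by the DK hypothesis \cite{BO,Kaw02}. The inequality part of
that hypothesis has now been disproved in every dimension at least three
\cite{ZZ}, so Conjecture~\ref{conj} has to be approached directly.

Wu and Zhang establish it in dimensions three and four \cite[Theorem~1.2]{WZ}.
In arbitrary dimension they treat contractions with smooth target and
contractions of a divisor to a point. For fourfolds they use the descriptions of
extremal contractions due to Kawamata, Kachi, Andreatta--Wi\'sniewski and others
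\cite{Kaw89,Kac,AW98}. Most of their work concerns the isolated surface fibers
of conic bundles, which are studied one type at a time.

\subsection{Main results}

Fibers always carry their scheme structure. We call a fiber \emph{mild} if it is
a local complete intersection with rational singularities.

\begin{theorem}\label{thm:five}
Let $f:X\to Y$ be an elementary $K_X$-negative contraction of a smooth
projective fivefold. Assume that:
\begin{enumerate}[label=(\alph*)]
\item the two-dimensional fibers are reduced if $f$ is of fiber type, and mild
if $f$ is birational;
\item the three-dimensional fibers are mild, and are smooth if there are only
finitely many of them.
\end{enumerate}
Then $\Db(X)$ has a nontrivial semiorthogonal decomposition.
\end{theorem}

Every type of contraction is allowed, and only one extremal ray of $X$ needs to
satisfy the hypotheses. Our other two results hold in all dimensions. The first
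deals with the situation that occupies most of \cite{WZ}. The surface fibers may
now be reducible, and they may move and degenerate in families.

\begin{theorem}\label{thm:conic}
Let $f:X\to Y$ be an elementary $K_X$-negative contraction of fiber type from a
smooth projective variety. Assume that all fibers have dimension at most two,
and that those of dimension two are reduced. Then each singular point of $Y$ is
analytically the product of a threefold node and a smooth germ, and $\Db(X)$ has
a nontrivial semiorthogonal decomposition.
\end{theorem}

The second concerns a single fiber, of any dimension and codimension.

\begin{theorem}\label{thm:fiber}
Let $f:X\to Y$ be a $K_X$-negative contraction of a smooth projective variety,
and let $Z=f^{-1}(y)$ be a mild fiber of positive dimension.
\begin{enumerate}[label=(\roman*)]
\item If $\dim Z\leq\dim X-\dim Y+1$, then $Y$ is smooth at $y$.
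\item If, over a neighborhood of $y$, the complement of $Z\times Z$ in
$X\times_YX$ has dimension less than $2\dim Z$, then $\cO_Z$ is exceptional.
\end{enumerate}
\end{theorem}

For instance, (i) gives Conjecture~\ref{conj} for every Mori fiber space with
mild fibers over a threefold. In (ii), nothing is assumed about the other fibers
apart from their dimensions.

We do not prove Conjecture~\ref{conj} in full, even for fivefolds. The
hypotheses on the fibers are used in an essential way. In particular, we do not
treat nonreduced surface fibers, so our results do not contain the fourfold
theorem of \cite{WZ}.

The proofs have two main ingredients. The first is the universal zero locus of
sections of the conormal bundle of a fiber. Its ring of functions controls the
self-extensions of the fiber, through the Koszul technique of Kempf and Weyman
\cite{We}. The resulting vanishing is of Le Potier--Sommese type \cite{So}. We
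determine this ring by vanishing cycles, using the defect of semismallness
\cite{dCM} in place of ampleness. In codimension two the ring defines a variety
of minimal degree. The second ingredient is a length computation on an
anticanonical slice of a conic bundle. At a singular point of the base it forces
the slice to be disconnected, and this produces a torus action. Anticanonical
slices and the conormal description of the target go back to \cite{Kac,AW98}.
The idea of gluing local categorical resolutions is taken from \cite{WZ}.

\subsection{Contents}

Section~\ref{sec:back} collects the facts we need. Section~\ref{sec:mild} proves
Theorem~\ref{thm:fiber}, and Section~\ref{sec:conic} proves
Theorem~\ref{thm:conic}. Section~\ref{sec:three} studies isolated threefold
fibers of fivefolds. Section~\ref{sec:five} proves Theorem~\ref{thm:five}.

\subsection*{Conventions}

We work over $\C$. A \emph{Mori contraction} is a projective morphism
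$f:X\to Y$ of quasi-projective varieties, not an isomorphism, such that $X$ is
smooth, $f_*\cO_X=\cO_Y$, and $H=-K_X$ is $f$-ample. We put $n=\dim X$ and
$m=\dim Y$. For a point $y\in Y$ with maximal ideal $\fm$, we write
\[
Z=f^{-1}(y),\qquad \cI=\fm\cO_X,\qquad M=\cI/\cI^2,\qquad N=M^\vee .
\]
The sheaf $M$ is globally generated. Projective bundles parametrize quotients.
In local arguments we shrink $Y$ around $y$ without comment.

\section{Background on contractions and decompositions}\label{sec:back}

\subsection{Extremal contractions}

Let $f$ be a Mori contraction. By Kawamata--Viehweg vanishing and duality,
$Rf_*\cO_X=\cO_Y$ and $Rf_*\omega_X=\omega_Y[m-n]$. Moreover, $Y$ has rational
singularities \cite[Theorem~1.2.4]{AW98}.

Suppose that $f$ is elementary and of fiber type. A prime divisor that does not
dominate $Y$ has degree zero on the contracted curves, so it is the pullback of
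a Cartier divisor \cite[Theorem~3.7]{KM}. Hence no divisor is mapped to a set of
codimension at least two, and $Y$ is locally factorial, in particular
Gorenstein.

\begin{proposition}[{\cite{An}, \cite[Theorem~4.1]{AW97}}]\label{prop:ando}
If $\dim Z=1$, then $Y$ is smooth at $y$. Near $Z$, the map $f$ is a conic
bundle or the blow-up of a smooth subvariety of codimension two.
\end{proposition}

\begin{lemma}\label{lem:reduced}
If $Z$ is reduced of dimension $n-m$, then $Y$ is smooth at $y$.
\end{lemma}

\begin{proof}
Take a smooth $m$-dimensional germ transverse to $Z$ at a smooth point. Its
fiber over $y$ is a reduced point, so it embeds in the normal germ $(Y,y)$. The
two germs have the same dimension, so they are isomorphic.
\end{proof}

\subsection{Categorical constructions}

If $X$ is projective, then $\Db(X)$ has a nontrivial semiorthogonal
decomposition in each of the following cases: it contains an exceptional object;
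$Y$ is smooth; $f$ is elementary and contracts a divisor to a point
\cite[Proposition~2.2, Lemmas~2.5 and~3.3]{WZ}. For a local complete
intersection $Z\subset X$ we have the spectral sequence
\begin{equation}\label{eq:ss}
H^p(Z,\wedge^qN)\ \Longrightarrow\ \Ext^{p+q}_X(\cO_Z,\cO_Z).
\end{equation}

\begin{definition}
Let $Y'\subset Y$ be open. A decomposition
$\Db(f^{-1}Y')=\langle\cA,\cD\rangle$ is \emph{standard} if it is linear over
$\Perf(Y')$ and restricts to $\langle\ker Rf_*,Lf^*\Perf\rangle$ over the smooth
locus of $Y'$.
\end{definition}

The next lemma is an elementary case of descent \cite{AE}.

\begin{lemma}\label{lem:glue}
Suppose that $\Sing Y$ is a finite disjoint union of closed sets, each of which
has a Zariski neighborhood with a standard decomposition. Then $\Db(X)$ has a
standard decomposition. It is nontrivial unless $f$ is an isomorphism over the
smooth locus of $Y$.
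\end{lemma}

\begin{proof}
Shrink the neighborhoods so that they overlap only in the smooth locus, and add
the smooth locus to the cover. Define $\cA$ and $\cD$ by the local conditions.
Linearity gives $Rf_*R\cHom(\cD,\cA)=0$. For $G\in\Db(X)$, the local projections
of $G$ to $\cD$ are identified on overlaps with the counit $Lf^*Rf_*G\to G$.
They therefore glue by Mayer--Vietoris, adding one open set at a time. The last
assertion can be checked over the smooth locus.
\end{proof}

\section{Mild fibers}\label{sec:mild}

In this section $Z$ is a mild fiber of a Mori contraction, of dimension $d>0$
and codimension $r>0$. (If $r=0$, Theorem~\ref{thm:fiber} is Kodaira vanishing.)
The variety $Z$ has canonical Gorenstein singularities, and
\begin{equation}\label{eq:adj}
-K_Z=H+\det M .
\end{equation}
Thus $Z$ is Fano, and $\cO_Z$ and $\det N$ have no higher cohomology. The line
bundle $\det N$ is acyclic unless $M$ is trivial.

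\subsection{The tangent cone of the target}

Let $P=\PP_Z(M)$, with tautological class $\xi$. The divisor $-K_P=r\xi+H$ is
ample. Put
\[
R=\bigoplus_{k\geq0}H^0(Z,\Sym^kM),\qquad Q=\Proj R .
\]
The class $\xi$ defines a contraction $P\to Q$. By vanishing,
$H^i(Q,\cO(k))=H^i(P,k\xi)$ for all $i$ and $k$.

\begin{lemma}\label{lem:cone}
The ring $R$ has dimension $m$, and $\fm\to R_1$ is surjective.
\begin{enumerate}[label=(\roman*)]
\item If $m-r\leq1$, then $Y$ is smooth at $y$.
\item If $m-r=2$ and $Y$ is Gorenstein and singular at $y$, then
$R=\bigoplus\fm^k/\fm^{k+1}$, and $Q$ is a quadric hypersurface in
$\PP(R_1)=\PP^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vanishing on $P$ gives $H^i(P,k\xi)=0$ for $i>0$ and $k>-r$. In particular
$H^1(Z,\Sym^kM)=0$, so $(R^1f_*\cI^k)_y=0$ by formal functions. Hence $R$ is the
graded ring of the filtration $(f_*\cI^k)_y$ of $\cO_{Y,y}$. The Rees algebra of
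this filtration is finite over that of $\fm$, because $f$ is proper. This proves
the first two assertions. It also shows that the filtration is $\fm$-adic if $R$
is generated in degree one.

Put $j=m-r$. Lemma~\ref{lem:reduced} covers $j=0$, so let $j\geq1$. Then $M$ is
nontrivial, since $\dim R>r$. Therefore
$H^i(P,-r\xi)=H^{i-r+1}(Z,\det N)=0$ for all $i$. It follows that
\[
H^i(Q,\cO(j-1-i))=0\qquad\text{for }1\leq i\leq m-1 .
\]
Choose $t_1,\dots,t_m\in\fm$ whose classes in $R_1$ define a finite map
$Q\to\PP^{m-1}$. By Castelnuovo--Mumford regularity, $R$ is generated as a
$\C[t_1,\dots,t_m]$-module in degrees at most $j-1$.

If $j=1$, then $R$ is a polynomial ring, which gives (i). If $j=2$, then $R$ is
generated in degree one and $\fm^2\subset(t_1,\dots,t_m)$. An Artinian
Gorenstein local ring whose maximal ideal has square zero has length at most
two. So if $Y$ is singular, it has embedding dimension $m+1$ and multiplicity
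two. This gives (ii).
\end{proof}

Part (i) is Theorem~\ref{thm:fiber}(i).

\subsection{The universal zero locus}

Put $U=H^0(Z,M)$ and $\cK=\ker(U\otimes\cO_Z\to M)$. Let $\cV\subset Z\times U$
be the total space of $\cK$. Its fiber over $w\in U$ is the zero scheme $V_w$ of
$w$. The ring $A=\Gamma(\cV,\cO_\cV)$ is a graded domain, finite over
$\Sym U^\vee$.

\begin{lemma}\label{lem:koszul}
We have
\[
\Tor_i^{\Sym U^\vee}(A,\C)_q\cong H^{q-i}(Z,\wedge^qN)
\]
for all integers $i$ and $q$. In particular, $H^p(Z,\wedge^qN)=0$ for $p>q$. If
the general $V_w$ is nonempty and connected, then $\cO_Z$ is exceptional.
\end{lemma}

\begin{proof}
The variety $\cV$ is the zero scheme of a regular section of $M$ on $Z\times U$.
It has canonical singularities, and $-K_\cV$ is the pullback of $H$ by
\eqref{eq:adj}. This divisor is ample over $U$, so $R\Gamma(\cV,\cO_\cV)=A$. The
Koszul resolution of $\cO_\cV$ has terms $\wedge^qN\otimes\Sym U^\vee(-q)$, and
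its differentials vanish over $0\in U$. Derived restriction to $0$ gives the
formula.

If the general fiber of $\cV\to U$ is nonempty and connected, then
$A=\Sym U^\vee$. All terms of \eqref{eq:ss} then vanish, apart from
$H^0(Z,\cO_Z)$.
\end{proof}

\subsection{Connectedness through vanishing cycles}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}(ii)]
Put $\delta=2d-n=d-r$. This is positive, because $X\times_YX$ contains the
diagonal. Lift a general $w\in U$ to a function in $\fm$, also denoted by $w$.
Let $\phi$ be the vanishing cycle functor, normalized to be exact for the
perverse $t$-structure, and put
\[
\cP=\bigl(\phi_{w\circ f}\,\Q_X[n]\bigr)\big|_Z .
\]
We compute $H^\delta(Z,\cP)$ in two ways.

By proper base change it is the degree $\delta$ stalk of $\phi_wRf_*\Q_X[n]$ at
$y$. Over $Y\setminus\{y\}$, the fiber square has dimension at most
$n+\delta-1$. Hence $Rf_*\Q_X[n]$ lies there in perverse degrees at most
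$\delta-1$. Its stalk at $y$ lies in degrees at most $\delta$. Thus its top
perverse cohomology is the skyscraper sheaf $H^{2d}(Z,\Q)=\Q$, in degree
$\delta$. The functor $\phi_w$ fixes this skyscraper, and the lower perverse
cohomology contributes only to stalks in degrees less than $\delta$. Therefore
\begin{equation}\label{eq:one}
\dim H^\delta(Z,\cP)=1 .
\end{equation}

Next, $\cP$ is supported on the set $C\subset Z$ of critical points of
$w\circ f$. On the smooth locus of $Z$ this set is $V_w$. At any $x\in Z$, the
map $U\to T_x^*X$ has rank $n-\dim T_xZ$. The tangent scheme of $Z$ is
irreducible of dimension $2d$, since $Z$ is a local complete intersection with
rational singularities \cite{Mu}. Its part over $\Sing Z$ thus has dimension at
most $2d-1$. Counting the pairs $(x,w)$ with $x$ critical gives
\[
\dim(C\cap\Sing Z)\leq\delta-1 .
\]
Since $Z$ is normal, $V_w$ is empty or normal of pure dimension $\delta$, and
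$T=V_w\cap\Sing Z$ has dimension at most $\delta-2$.

The complex $\cP$ satisfies the support condition for perverse sheaves. So its
compactly supported cohomology on a locally closed set of dimension $s$ vanishes
in degrees greater than $s$. The set $V^\circ=V_w\setminus T$ is open and closed
in $C\setminus T$. The two dimension bounds now give
\[
H^\delta(Z,\cP)=H^\delta_c(V^\circ,\cP).
\]
Near a point of $V^\circ$, write $w\circ f=\sum_{i=1}^rt_iu_i$, where the $t_i$
generate $\cI$. The section $w$ is transverse to zero there, so the $t_i$ and
$u_i$ are part of a coordinate system. Hence $\cP|_{V^\circ}$ is a rank-one
local system shifted by $\delta$. Its monodromy is the determinant character of
the orthogonal group of the transverse Hessian. This character is trivial,
because $N_{V^\circ/Z}$ is a maximal isotropic subbundle.

So $\dim H^\delta(Z,\cP)$ is the number of components of $V_w$. We conclude by
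\eqref{eq:one} and Lemma~\ref{lem:koszul}.
\end{proof}

\section{Conic bundles with reduced surface fibers}\label{sec:conic}

In this section $f$ is a Mori contraction with $m=n-1$ and fibers of dimension
at most two. We assume that its two-dimensional fibers are reduced, that $Y$ is
Gorenstein, and that no divisor is mapped to a set of codimension at least two.
Let $Z$ be a two-dimensional fiber.

\subsection{Anticanonical slices}

For fourfolds the following lemma is due to Kachi \cite{Kac}.

\begin{lemma}\label{lem:free}
The line bundle $\cO_X(H)$ is generated by global sections near $Z$.
\end{lemma}

\begin{proof}
We may take $Y$ affine. We first show that no surface component $T$ of $Z$ lies
in the base locus. Let $s$ be the log canonical threshold of $\cI$ at the
generic point of $T$. Let $\mu:\tilde X\to X$ be a log resolution, with
$\cI\cO_{\tilde X}=\cO(-G)$, and let $E_0$ be a divisor with center $T$ that
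computes $s$. For small $\epsilon>0$, put
\[
\Gamma=K_{\tilde X/X}-\lfloor(s-\epsilon)G\rfloor,\qquad
\cJ=\mu_*\cO(\Gamma),\qquad \cJ'=\mu_*\cO(\Gamma-E_0).
\]
The coefficient of $E_0$ in $\Gamma$ is zero. So $\cJ'=\cJ\cap\cI_T$, and
$\cG=\cJ/\cJ'$ is a nonzero ideal sheaf on $T$.

The divisor $\Delta=sG-\lfloor(s-\epsilon)G\rfloor$ is a boundary containing
$E_0$ with coefficient one. We have
\[
\Gamma+k\mu^*H\sim_\Q K_{\tilde X}+\Delta-sG+(k+1)\mu^*H,
\]
and $-G$ is globally generated. The Ambro--Fujino vanishing theorem
\cite[Theorem~6.3(ii)]{Fu} shows that $\cJ(kH)$ and $\cJ'(kH)$ have no higher
cohomology for $k\geq0$. The same then holds for $\cG(kH)$, and its sections
lift to $\cJ(kH)$.

The sheaf $R^2f_*(\cJ\otimes\omega_X)$ is torsion-free, by local vanishing and
\cite[Theorem~6.3(i)]{Fu}. It is therefore zero. Since $R^3f_*=0$, we get
$H^2(\cG(-H))=0$. Also $H^0(\cG(-H))=0$. Thus $p(k)=\chi(\cG(kH))$ satisfies
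$p(-1)\leq0\leq p(0)$, and
\[
h^0(\cG(H))=p(1)=H^2\cdot T+2p(0)-p(-1)>0 .
\]
Hence $T$ is not in the base locus.

A general $D\in|H|$ therefore has fibers of dimension at most one near $y$. The
ideal sequence of $D$ gives $R^1f_*\cO_D=0$. Under these two conditions a
relatively nef line bundle on $D$ is relatively generated
\cite[Theorem~12.1]{Li}. Finally, sections of $\cO_D(H)$ lift to $X$ because
$R^1f_*\cO_X=0$.
\end{proof}

Fix a general section $h$ of $\cO_X(H)$, with zero divisor $D$. Then $D$ is
smooth with trivial canonical bundle, and $C=Z\cap D$ is reduced of dimension
one. The complex $Rf_*\cO_D$ is an extension of $\omega_Y$ by $\cO_Y$, so it is
a free sheaf of rank two.

\begin{lemma}\label{lem:split}
If $Y$ is singular at $y$, then $C$ has two connected components.
\end{lemma}

\begin{proof}
The functor $R^1f_*$ vanishes on globally generated sheaves on $D$. Applying
this to $\cO_C$ and $\fm\cO_D$ gives $H^1(\cO_C)=0$ and $h^0(\cO_C)\leq2$. So
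$C$ has at most two connected components. Each is a point or a tree of smooth
rational curves, whose branches at a singular point have independent tangent
directions.

At a point with $k$ branches there are analytic coordinates on $D$ in which
\[
\cI_{C/D}=(x_ix_j\ (i<j\leq k),\ x_{k+1},\dots,x_m).
\]
Let $C_1$ be one of the branches. The map
$\cI_{C/D}\to N^\vee_{C_1/D}$ is generically surjective, and its cokernel has
length $k-1$ at this point. Its image is globally generated, and
$\deg N^\vee_{C_1/D}=2$. Hence $k\leq3$.

It follows that $\cI_{C/D}$ needs at most $m$ generators at each point, and only
$m-1$ outside a finite set. So $m$ general elements $t_1,\dots,t_m\in\fm$
generate $\cI_{C/D}$ near $C$. In particular, they form a system of parameters
at $y$.

Consider their Koszul complex on $D$. At an isolated point of $C$ it resolves
that point. Along a tree $C'$, the ideal has grade $m-1$, so the homology sheaves
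are $\cO_{C'}$ and $\omega_{C'}$, in degrees zero and one. Their contribution to
the Euler characteristic is $\chi(\cO_{C'})-\chi(\omega_{C'})=2$. We push
forward to the Cohen--Macaulay variety $Y$ and obtain
\[
2\operatorname{length}\bigl(\cO_{Y,y}/(t_1,\dots,t_m)\bigr)
=\#\{\text{isolated points of }C\}+2\,\#\{\text{trees in }C\}.
\]
If $Y$ is singular, the left side is at least four. So $C$ consists of two
trees.
\end{proof}

\subsection{The torus action}

Suppose that $Y$ is singular at $y$. Over a small Stein neighborhood of $y$,
Lemma~\ref{lem:split} gives $D=D_1\sqcup D_2$. Since $Rf_*\cO_D$ is free of rank
two, each $D_i\to Y$ is bimeromorphic, and $Rf_*\cO_{D_i}=\cO_Y$.

\begin{lemma}\label{lem:model}
The germ $(Y,y)$ is the product of a threefold node and $\C^{n-4}$. The maps
$D_i\to Y$ are its two small resolutions, and $\cO_{D_i}(D_i)=\cO_{D_i}(1)$.
Over the smooth locus of this germ, $f$ is a $\PP^1$-bundle.
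\end{lemma}

\begin{proof}
A generator of $\omega_Y$ pulls back to an $(n-1)$-form outside
$f^{-1}(\Sing Y)$. This set has codimension at least two, so the form extends to
$X$. Multiplying it by $h$ gives a vector field $u$ tangent to the fibers. On a
general fiber $\PP^1$, the field $u$ has simple zeros on $D_1$ and $D_2$, with
eigenvalues $\lambda$ and $-\lambda$.

The function $\lambda$ is, up to sign, the Jacobian of $D_1\to Y$, computed with
the residue of $1/h$ and the chosen generator of $\omega_Y$. It is a holomorphic
function on $Y$ with no zeros in codimension one, so it is a unit. The field
$u/\lambda$ is complete because $f$ is proper, and it has period $2\pi\sqrt{-1}$
on the general fiber. It therefore defines a holomorphic $\C^*$-action on $X$
over $Y$. The divisors $D_1$ and $D_2$ are fixed, with normal weights $1$ and
$-1$.

The manifold $W=X\setminus D$ is Stein, and the volume form $1/h$ on it is
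invariant. Invariant functions extend across $D$, so the categorical quotient of
$W$ is $Y$. The fiber $W\cap Z$ has dimension two and contains exactly one
closed orbit. That orbit must be a fixed point $x$. By the holomorphic slice
theorem \cite{Sn}, we may identify $W$ with a saturated neighborhood of $0$ in
$T_xX$.

An orbit in a weight space of nonzero weight has a limit point on $D$. The
action is free near $D$ away from $D$ itself, so all nonzero weights are $\pm1$.
Their sum is zero, because there is an invariant volume form. Since
$\dim Z=2$, we obtain
\[
T_xX=\C^2_{1}\oplus\C^2_{-1}\oplus\C_0^{n-4},
\]
where the subscripts are the weights. The quotient is as claimed.

Taking limits of orbits identifies $D_1$ and $D_2$ with the quotients of the
two open sets where the negative, respectively positive, component is nonzero.
These quotients are the small resolutions. The normal bundles are associated
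with the two $\C^*$-torsors, and they are relatively ample. Over a smooth point
of $Y$, the fiber of $W$ is one free orbit, completed by one point of each
$D_i$.
\end{proof}

For $n=4$ this is Kachi's contraction whose special fiber is two planes meeting
at a point, and there each plane gives an exceptional object \cite{Kac,WZ}. In
higher dimensions, monodromy may exchange the planes. We therefore use a
construction that treats them symmetrically.

\subsection{The decomposition}

\begin{proposition}\label{prop:conic}
There is a standard decomposition over a Zariski neighborhood of $\Sing Y$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ando} and Lemma~\ref{lem:model}, we may shrink $Y$
around $\Sing Y$ so that $f$ is smooth over the smooth locus. Let
\[
0\to\omega_X\to\cE\to f^*\omega_Y\to0
\]
be the extension whose connecting map $\omega_Y\to R^1f_*\omega_X$ is the
canonical isomorphism. Then $Rf_*\cE=0$, and $\cE$ restricts to
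$\cO(-1)^{\oplus2}$ on the smooth fibers. Put $\cB=Rf_*\cEnd(\cE)$. Over the
smooth locus this is an Azumaya algebra.

Near a singular point, the Koszul sequence of the disjoint divisors $D_1,D_2$
identifies $\cE$ with $\cO(-D_1)\oplus\cO(-D_2)$, because both summands have
zero derived pushforward. For $i\neq j$, restriction to $D_i$ gives
\[
Rf_*\cO(D_i-D_j)=Rf_*\cO_{D_i}(1).
\]
These are the two nonfree maximal Cohen--Macaulay modules of rank one. Hence
$\cB$ is a reflexive sheaf of algebras, analytically isomorphic to
$\cEnd_Y(\cO_Y\oplus f_*\cO_{D_1}(1))$. This algebra has finite global dimension
\cite{VdB}.

Thus $\cE$ defines a fully faithful linear functor $\Perf(\cB)\to\Db(X)$. It has
a left adjoint, which sends $G$ to the $\cB$-dual of $Rf_*R\cHom(G,\cE)$. If
$\cA$ is its image, then $\Db(X)=\langle\cA,{}^\perp\cA\rangle$. Over the smooth
locus we have $\cA=\ker Rf_*$.
\end{proof}

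\begin{proof}[Proof of Theorem~\ref{thm:conic}]
If $n-m=2$, then $Y$ is smooth by Lemma~\ref{lem:reduced}. If $n-m=1$, apply
Proposition~\ref{prop:ando}, Lemma~\ref{lem:model},
Proposition~\ref{prop:conic} and Lemma~\ref{lem:glue}.
\end{proof}

\section{Isolated threefold fibers}\label{sec:three}

In this section $n=5$, and $Z$ is a smooth three-dimensional fiber such that the
nearby fibers have smaller dimension. We keep the notation $U$, $\cK$, $A$ of
Section~\ref{sec:mild}. Each $x\in Z$ determines a two-dimensional subspace
$N_x\subset U^\vee$, the annihilator of $\cK_x$.

\begin{proposition}\label{prop:tri}
One of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The sheaf $\cO_Z$ is exceptional.
\item $\dim U\leq4$.
\item $\dim U=5$, and all the $N_x$ are isotropic for one nondegenerate
quadratic form on $U^\vee$.
\end{enumerate}
In cases (ii) and (iii), we have $\dim Y\leq4$.
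\end{proposition}

The last assertion follows from Lemma~\ref{lem:cone}, since $\Spec R$ is finite
over $\bigcup_xN_x$. In the next two subsections we assume that (i) and (ii)
fail, and prove (iii).

\subsection{A variety of minimal degree}

A nonzero section of $N$ would split the globally generated bundle $M$, giving
$N=\cO_Z\oplus\det N$. Then $H^1(N)=0$, and $Z$ would move in a family of
contracted threefolds. Hence $H^0(N)=0$, and $\det N$ is acyclic. By
Lemma~\ref{lem:koszul} and \eqref{eq:ss}, the failure of (i) means that
$h^1(N)=k-1$ for some $k\geq2$.

The same lemma shows that $A$ is free over $\Sym U^\vee$, with a basis
consisting of $1$ and $k-1$ elements of degree one. So $\hat U=\Spec A$ is the
cone over a nondegenerate variety of degree $k$ and codimension $k-1$. The
general $V_w$ has $k$ connected components.

The map $\cV\to\hat U$ lifts each $\cK_x$ to a linear subspace
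$\hat\cK_x\subset\hat U$ of codimension two. These subspaces cover $\hat U$. A
nonzero section of $M$ does not vanish everywhere, so
\begin{equation}\label{eq:nocommon}
\bigcap_{x\in Z}\hat\cK_x=0 .
\end{equation}
By the classification of varieties of minimal degree \cite{EH}, $\hat U$ is a
cone over the Veronese surface, a quadric of rank at least five, or a cone over
a smooth rational normal scroll. We regard its vertex as a linear subspace,
possibly zero.

In the Veronese case each $\hat\cK_x$ contains the vertex, because the Veronese
surface contains no lines. Then \eqref{eq:nocommon} gives $\dim U=3$, which we
have excluded.

In the quadric case $\hat\cK_x$ is isotropic of codimension three in the ambient
space. Hence it contains the vertex, and the rank is at most six. By
\eqref{eq:nocommon}, the vertex is zero and $\dim U=5$. The equation of $\hat U$
can be written $e^2=q(w)$, with $q$ nondegenerate on $U$. The form $q$ has rank
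at most one on the three-dimensional space $\cK_x$. So $\cK_x^\perp$ is
isotropic, and this is (iii).

\subsection{Excluding scrolls}

Suppose that $\hat U$ is the image of the total space of
\[
\cR=\cO^{\oplus v}\oplus\bigoplus_{i=1}^s\cO(-a_i)\quad\text{on }\PP^1,
\qquad a_i\geq1,\quad \sum a_i=k,\quad v+s+1=\dim U\geq5 .
\]
The vertex is $\C^v$, and the rulings are the fibers of $\cR$.

We may assume that each $\hat\cK_x$ lies in a ruling. Indeed, a linear subspace
not contained in a ruling projects from the vertex onto a directrix line. Since
$\dim\hat\cK_x=v+s-1$, this requires $s\leq3$. If it happens for general $x$ and
$s=3$, then \eqref{eq:nocommon} gives $v=0$ and $\dim U=4$. If $s\leq2$,
directrix lines cover the scroll only when it is $\PP^1\times\PP^1$, and then we
use the other ruling.

Let $\Phi$ be the set of $x$ for which $\hat\cK_x$ lies in the vertex. It is
empty unless $s=1$, and then $\hat\cK_x$ equals the vertex for $x\in\Phi$. The
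rulings give a nonconstant morphism $\psi:Z\setminus\Phi\to\PP^1$. Write $F$ for
the class of its pencil. On $Z\setminus\Phi$ we have
\begin{equation}\label{eq:scroll}
0\to\Lambda\to M\to\cO(kF)\to0,\qquad \Lambda=\psi^*\cR/\cK .
\end{equation}

\smallskip\noindent\emph{The case $s\geq2$.}
All $a_i$ are at most $k-1$, so $\det M-F=\Lambda+(k-1)F$ is nef. Choose an
extremal ray of the Fano threefold $Z$ on which $F$ is positive. The fibers of
its contraction are finite over $\PP^1$. By Proposition~\ref{prop:ando}, each
contracted irreducible curve $\ell$ satisfies
\[
2\geq-K_Z\cdot\ell=H\cdot\ell+\det M\cdot\ell\geq1+F\cdot\ell\geq2 .
\]
So the contraction is a $\PP^1$-bundle, with $F\cdot\ell=1$ and
$\Lambda\cdot\ell=1-k<0$. The surjection $\cR\to\cO_\ell(1-k)$ kills the trivial
summands, so $v=0$ by \eqref{eq:nocommon}. It also requires some $a_i\geq k-1$,
so $s=2$. Then $\dim U=3$, a contradiction.

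\smallskip\noindent\emph{The case $s=1$.}
Now the summand $\cO^{\oplus v}$ generates $\Lambda$ outside $\Phi$. Let
$Z\to Z_0$ be the Stein factorization of the map from $Z$ to the Grassmannian
defined by $M$. The bundle $M$ descends to $Z_0$, and the image of $\Phi$ is
finite. Since the general $V_w$ is nonempty, $\dim Z_0\geq2$.

We claim that no divisor $G\subset Z$ is contracted to a point of $Z_0$. Suppose
otherwise. A general $S\in|\det M|$ is smooth, connected, and disjoint from $G$
and $\Phi$. The map $\psi|_S$ is nonconstant, and $\Lambda|_S$ is nef.

First suppose that $Z$ is a $\PP^1$-bundle and that $S$ has degree one on its
fibers. Then $G$ is a multisection, and $S$ is a section. Averaging $G$ in the
affine bundle $Z\setminus S$ gives a section $G'\cong S$ disjoint from $S$. Its
normal bundle is dual to that of $S$. Adjunction gives
\[
H|_{G'}=-K_S-kF-\Lambda .
\]
Kodaira vanishing then yields $H^1(S,-kF)=0$. But this group contains
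$H^1(\PP^1,\cO(-k))\neq0$.

In general, choose an extremal ray of $Z$ on which $S$ is positive. Its length
is at least two by \eqref{eq:adj}. By Mori's classification \cite{Mo}, its
contraction is a $\PP^1$-bundle, a map to a curve or a point, or the blow-up of
a smooth point. The first case was just excluded. In the second, $G$ would
contain a curve of the ray, which is impossible.

In the last case, \cite{BCW} shows that $Z$ is the blow-up at a point of one of
the following: a smooth quadric; $\PP^3$; or the blow-up of $\PP^3$ along a
plane curve, the point lying off the plane. For the quadric, the other extremal
contraction of $Z$ is the blow-up of a conic in $\PP^3$, so $G$ does not exist.
Otherwise, projection from the point makes $Z$ a conic bundle over $\PP^2$. If
$S$ has degree zero on the conics, then $Z_0=\PP^2$, and $G$ does not exist. If
not, both $S$ and $H$ have degree one on the conics, and we are in the excluded
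case of a $\PP^1$-bundle. This proves the claim.

The fibers of $Z\to Z_0$ thus have dimension at most one, so $Z_0$ is smooth by
Proposition~\ref{prop:ando}. Outside $\Phi$, both $F$ and $\Lambda$ are globally
generated, and $\Lambda+kF$ is trivial on contracted curves. So they descend to
$Z_0$, where they have finite base loci. In particular, they are nef.

If $\dim Z_0=3$, the pencil $F$ cannot have isolated base points. If
$\dim Z_0=2$, the sequence \eqref{eq:scroll} extends to $Z_0$ with last term
$\cJ(kF)$. Here $\cJ$ is generated by two coprime forms of degree $k$ in the
equations of the pencil. Hence
\[
k=c_2(M)=k\,\Lambda\cdot F+k^2F^2
\]
on $Z_0$, which forces $F^2=0$. In both cases $\psi$ extends to a morphism on
$Z$, so $H^1(Z,-kF)\neq0$. This contradicts Kodaira vanishing, because
$-kF=K_Z+H+\Lambda$. The proof of Proposition~\ref{prop:tri} is complete.

\subsection{The nodal case}

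\begin{proposition}\label{prop:node}
Suppose that $Y$ is a Gorenstein fourfold, singular at $y$, and that $\cO_Z$ is
not exceptional. Then $y$ is an ordinary double point, and there is a standard
decomposition over a Zariski neighborhood of $y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cone}(ii), $\dim U=5$, and the projectivized tangent cone $Q$
is a quadric threefold. It is swept out by the lines corresponding to the $N_x$.
So it is the smooth quadric of Proposition~\ref{prop:tri}(iii), and $y$ is an
ordinary double point.

The lines on $Q$ are parametrized by $\PP^3$. The bundle $p:P\to Z$ is the
pullback of the universal line under a morphism $Z\to\PP^3$. Let $\cL$ be the
pullback of $\cO_{\PP^3}(1)$, so that $\det M=\cL^2$. By \eqref{eq:adj} and
Kodaira vanishing,
\begin{equation}\label{eq:acyclic}
R\Gamma(Z,\cL^{-1})=R\Gamma(Z,\cL^{-2})=0 .
\end{equation}
The universal line is also the bundle of lines in the spinor bundle $\cS$ of
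$Q$. On $P$ this gives
\begin{equation}\label{eq:spinor}
0\to p^*\cL^{-1}\to\cS_P\to p^*\cL(-\xi)\to0 .
\end{equation}

Let $\beta:\tilde X\to X$ and $\tilde Y\to Y$ be the blow-ups along $Z$ and $y$.
Both varieties are smooth, and we write $i:P\to\tilde X$ for the exceptional
divisor. There is a morphism $g:\tilde X\to\tilde Y$ with $g^*Q=P$. It is a Mori
contraction, so $Lg^*$ is fully faithful. Kuznetsov's construction \cite{Kuz}
gives a linear decomposition
\[
\Db(\tilde Y)=\langle\cO_Q(-2),\cO_Q(-1),\tilde\cD\rangle,
\]
where $\tilde\cD$ consists of the objects whose derived restriction to $Q$ lies
in $\langle\cS,\cO_Q\rangle$. We claim that $R\beta_*Lg^*$ is fully faithful on
$\tilde\cD$.

Let $G,G'\in Lg^*\tilde\cD$. By \eqref{eq:spinor}, their restrictions to $P$ lie
in the subcategory generated by $\cO_P$, $p^*\cL^{-1}$ and $p^*\cL(-\xi)$. The
blow-up formula \cite{Or} gives a triangle
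\[
L\beta^*R\beta_*G\to G\to i_*\bigl(p^*C(-\xi)\bigr),\qquad C\in\Db(Z).
\]
Apply $Rp_*(Li^*(-)\otimes\cO(-\xi))$. The first term becomes zero, the second
lands in $\langle\cL\otimes\det N\rangle$, and the third becomes
$C\otimes\det N[-1]$. Hence $C\in\langle\cL\rangle$. Moreover
\[
R\Hom\bigl(i_*(p^*C(-\xi)),G'\bigr)=R\Hom_Z(C,Rp_*Li^*G')[-1].
\]
This vanishes by \eqref{eq:acyclic}, since $Rp_*Li^*G'$ lies in
$\langle\cL^{-1},\cO_Z\rangle$. So
$R\Hom(R\beta_*G,R\beta_*G')=R\Hom(G,G')$, as claimed.

The functor is linear over $\Perf(Y)$ and has a right adjoint. Its image $\cD$
contains $Lf^*\Perf(Y)$ and consists of pullbacks away from $y$. Thus
$\langle\cD^\perp,\cD\rangle$ is standard.
\end{proof}

\begin{remark}
The nodal case occurs. Take $Z=\PP^3$, let $N$ be the null correlation bundle
twisted by $\cO(-1)$, and let $X$ be its total space. Then $X$ is a conic bundle
over the cone on $Q$, away from the vertex. Here
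$\Ext^2(\cO_Z,\cO_Z)=H^1(N)=\C$ and $\dim X\times_YX=6$. So the strict
inequality in Theorem~\ref{thm:fiber}(ii), whose proof is local on $Y$, cannot
be relaxed in the local setting.
\end{remark}

\section{The fivefold case}\label{sec:five}

Let $f$ be as in Theorem~\ref{thm:five}. If $f$ is birational, we write $E$ for
its exceptional locus and $B=f(E)$, both with reduced structure. We denote the
natural maps by $i:E\to X$ and $\pi:E\to B$.

\subsection{Contractions of fiber type}\label{ss:fiber}

If $m\leq1$, then $Y$ is smooth. If $m\in\{2,3\}$, no fiber contains a divisor,
so $Y$ is smooth by Lemmas~\ref{lem:reduced} and~\ref{lem:cone}(i).

Let $m=4$. There are only finitely many three-dimensional fibers, since no
divisor is mapped to a curve. We are done if one of them has exceptional
structure sheaf. Otherwise, by Proposition~\ref{prop:node}, each lies over a
smooth point or over a node with a local standard decomposition. The remaining
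singular points form a closed set, near which Proposition~\ref{prop:conic}
applies. We conclude by Lemma~\ref{lem:glue}.

\subsection{Birational contractions with equidimensional fibers}

\begin{lemma}\label{lem:equi}
Suppose that all fibers over $B$ have the same dimension $d\in\{2,3\}$, and that
$\dim B>0$. Then $B$ is smooth, and $Ri_*L\pi^*:\Db(B)\to\Db(X)$ is fully
faithful.
\end{lemma}

\begin{proof}
The fibers are integral. A flat limit of fibers along a curve in $B$ is a
$d$-dimensional subscheme of the special fiber, so it equals that fiber. By the
valuative criterion, $f^{-1}(B)\to B$ is flat. In particular $f^{-1}(B)=E$ as
schemes.

This family gives a map $T_yB\to H^0(Z,N)$. It is injective, because the image
of a tangent vector $\tau$ sends the class of $a\in\fm$ to $\tau(a)$, up to
sign. Since $M$ is globally generated, we can write
\[
N=\cO_Z^{\oplus j}\oplus N',\qquad H^0(N')=0,\qquad j\geq\dim T_yB .
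\]
If $N'$ has rank at most one, then $H^1(N)=0$. The deformations of $Z$ then
sweep out a contracted set of dimension $d+j$, and so $j\leq\dim B$.

If $E$ is a divisor, this gives $j=\dim B$ and $N'=\det N$. Thus $B$ is smooth
and $N'$ is acyclic.

If $f$ is small, the Ionescu--Wi\'sniewski inequality \cite{Wi} shows that $d=2$
and that $B$ has pure dimension one. The preceding bound forces $j=1$, so $B$ is
smooth. Hence $E$ is a local complete intersection, and $N'=N_{E/X}|_Z$. A
general fiber is an isolated fiber of a small contraction of a smooth fourfold,
obtained by cutting $Y$ with a hyperplane. So it is $\PP^2$, with
$N'=\cO(-1)^{\oplus2}$; see \cite{Kaw89} and the theorem in the introduction of
\cite{AW98}. By flatness, $\chi(N')=0$ on every fiber. We have $H^0(N')=0$, and
$H^2(N')=0$ by Lemma~\ref{lem:koszul}. Thus $N'$ is acyclic, and so is
$\det N'=\det N$.

In both cases $R\pi_*\cO_E=\cO_B$ and $R\pi_*\wedge^qN_{E/X}=0$ for $q>0$. The
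Koszul filtration of $Li^*Ri_*$ and the projection formula give full
faithfulness.
\end{proof}

\subsection{A divisor contracted to a threefold}

\begin{lemma}\label{lem:43}
Suppose that $\dim B=3$ and that all fibers have dimension at most two. Then
$\Db(X)$ has a nontrivial standard decomposition.
\end{lemma}

\begin{proof}
Generically along $B$, the map $f$ is a smooth blow-up. So $K_X-E$ is
numerically trivial over $Y$, and it descends to $Y$. Thus $Y$ is Gorenstein and
$K_X=f^*K_Y+E$.

We claim that $B$ is smooth at each singular point $y$ of $Y$. The fiber $Z$ is
a mild surface by Proposition~\ref{prop:ando}. By Lemma~\ref{lem:cone}(ii), $Q$
is a four-dimensional quadric and $\fm/\fm^2=H^0(M)$ has dimension six. Serre
duality gives
\[
0\neq H^4(Q,\cO(-4))=H^2(Z,N\otimes\det N)=H^0(Z,M(-H))^\vee .
\]
The class $\xi$ is nef and big. Vanishing on $P$ therefore gives
$H^1(Z,\Sym^kM(\pm H))=0$ for all $k\geq0$. By formal functions, a nonzero
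section of $M(-H)$ lifts to a section $e$ of $\cI(E)$. Likewise, all sections of
$\cO_Z(H)$ lift to sections of $\cO_X(-E)$.

Since $f_*\cO_X(E)=\cO_Y$, the products of these lifts with $e$ are functions
vanishing on $B$. Their classes span a subspace of $\fm/\fm^2$ of dimension
\[
h^0(Z,H)=1+H^2\cdot Z+\tfrac12H\cdot\det M>2 .
\]
Hence $\dim T_yB\leq3$, which proves the claim.

Over $Y\setminus\Sing B$ we now argue as in \cite[Section~5.4]{WZ}. We have
$R\pi_*\cO_E=\cO_B$ and $R\pi_*\cO_E(E)=0$. So the functor
$Ri_*(L\pi^*(-)\otimes\cO_E(E))$ is fully faithful. It is linear, and it has a
left adjoint because $B$ is smooth there. Let $\cA$ be its image. Where both $Y$
and $B$ are smooth, $X=\Proj\bigoplus f_*\cO(-kE)$ is the blow-up of $B$. By the
blow-up formula, $\langle\cA,{}^\perp\cA\rangle$ is standard. Now apply
Lemma~\ref{lem:glue}.
\end{proof}

\subsection*{Completion of the proof}

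Section~\ref{ss:fiber} treats contractions of fiber type, so let $f$ be
birational. The case of a divisor contracted to a point is known. If $f$ has an
isolated three-dimensional fiber, its structure sheaf is exceptional by
Proposition~\ref{prop:tri}, since $\dim Y=5$.

Suppose that neither occurs. If $E$ is a divisor mapped onto a curve or a
surface, the nontrivial fibers all have the same dimension. The same holds if
$f$ is small, by the Ionescu--Wi\'sniewski inequality. Lemma~\ref{lem:equi} then
gives a nonzero admissible subcategory, which is proper because it is supported
on $E$. The remaining case is Lemma~\ref{lem:43}. This proves
Theorem~\ref{thm:five}. \qed

\begin{thebibliography}{Kaw02}

\bibitem[AE]{AE} B.~Antieau and E.~Elmanto, \emph{Descent for semiorthogonal
decompositions}, Adv. Math. 380 (2021).

\bibitem[An]{An} T.~Ando, \emph{On extremal rays of the higher dimensional
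varieties}, Invent. Math. 81 (1985).

\bibitem[AW97]{AW97} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{A view on
contractions of higher dimensional varieties}, Proc. Sympos. Pure Math. 62
(1997).

\bibitem[AW98]{AW98} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{On contractions
of smooth varieties}, J. Algebraic Geom. 7 (1998).

\bibitem[BCW]{BCW} L.~Bonavero, F.~Campana and J.~A.~Wi\'sniewski,
\emph{Vari\'et\'es complexes dont l'\'eclat\'ee en un point est de Fano},
C. R. Math. Acad. Sci. Paris 334 (2002).

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for
algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[dCM]{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The Hodge theory of
algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree
(a centennial account)}, Proc. Sympos. Pure Math. 46 (1987).

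\bibitem[Fu]{Fu} O.~Fujino, \emph{Fundamental theorems for the log minimal model
program}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[Kac]{Kac} Y.~Kachi, \emph{Extremal contractions from 4-dimensional
manifolds to 3-folds}, Ann. Scuola Norm. Sup. Pisa 24 (1997).

\bibitem[Kaw89]{Kaw89} Y.~Kawamata, \emph{Small contractions of four dimensional
algebraic manifolds}, Math. Ann. 284 (1989).

\bibitem[Kaw02]{Kaw02} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence},
J. Differential Geom. 61 (2002).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[KO]{KO} K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal
decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical
resolutions of singularities}, Selecta Math. 13 (2008).

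\bibitem[Li]{Li} J.~Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Mo]{Mo} S.~Mori, \emph{Threefolds whose canonical bundles are not
numerically effective}, Ann. of Math. 116 (1982).

\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete
intersection canonical singularities}, Invent. Math. 145 (2001).

\bibitem[Or]{Or} D.~Orlov, \emph{Projective bundles, monoidal transformations,
and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56
(1992).

\bibitem[Sn]{Sn} D.~M.~Snow, \emph{Reductive group actions on Stein spaces},
Math. Ann. 259 (1982).

\bibitem[So]{So} A.~J.~Sommese, \emph{Submanifolds of abelian varieties},
Math. Ann. 233 (1978).

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and
noncommutative rings}, Duke Math. J. 122 (2004).

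\bibitem[We]{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies},
Cambridge University Press, 2003.

\bibitem[Wi]{Wi} J.~A.~Wi\'sniewski, \emph{On contractions of extremal rays of
Fano manifolds}, J. Reine Angew. Math. 417 (1991).

\bibitem[WZ]{WZ} D.~Wu and N.~Zhang, \emph{Indecomposability of derived
categories and nef canonical divisors in dimensions three and four},
arXiv:2610.39838.

\bibitem[ZZ]{ZZ} N.~Zhang and S.~Zhang, \emph{Counterexamples to the inequality
part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}

\end{document}
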